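\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}

\begin{document}

\title{Radiative drag and absence of coherent collapse of internal gravity waves in the atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional packets of atmospheric internal gravity waves (IGWs) are studied within the nonlocal nonlinear Schr\"odinger equation of Lashkin and Cheremnykh, for which collapse above the norm of a ground state has been predicted. The mean flow in this model obeys a hyperbolic equation, and causality selects its retarded solution. We show that the resulting wake exerts a drag of fixed sign, so that the ground state does not exist. We then prove that no solution, whatever its norm, can sustain a collapsing or solitary core, that is, a localized part which stays smooth on its own scale and is driven by its own mean flow. The rate of contraction, the trajectory and the fraction of the norm in the core are arbitrary. The result holds for all carrier waves with elliptic dispersion and for a part of those with hyperbolic dispersion. For the other carriers, outside a degenerate set, it holds if the velocity of the core is bounded on its own scale. Singularities without a core are not excluded.
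\end{abstract}

\maketitle

\section{Introduction}

Internal gravity waves (IGWs) carry energy and momentum between the layers of a planetary atmosphere \cite{Hines1960,Fritts2003,Sutherland2015}. They grow as they rise into rarefied air, and a packet of finite amplitude drives a mean flow that acts back on it. Starting from the Stenflo equations \cite{Stenflo1987}, Lashkin and Cheremnykh obtained a two-dimensional (2D) system for the envelope and the mean flow \cite{Lashkin2024}. In Ref.~\cite{LC} they reduced it to a nonlinear Schr\"odinger (NLS) equation with a nonlocal nonlinearity and studied its modulational instability for elliptic dispersion. They also argued that the Hamiltonian vanishes on stationary states. By analogy with the 2D cubic NLS equation \cite{Sulem1999}, they predicted a critical collapse above the norm of the ground state.

The system is of the Davey--Stewartson (DS) type \cite{DS1974,GS1990} with a hyperbolic equation for the mean flow, whose Green's function must be fixed by a condition at infinity. Flat IGW packets are known to leave a wake of long waves \cite{Tabaei2007}, and the usual condition is that there is no mean flow ahead of the packet \cite{AS1979,GS1990}. For DS systems with this condition, local solutions were constructed in Refs.~\cite{LP1993,Hayashi1997,Chihara1999}, and global solutions of small amplitude in Ref.~\cite{Chihara1999}. In the integrable case, localized structures (dromions) can be maintained by a mean flow prescribed at infinity \cite{FS1990}. Blow-up in elliptic--hyperbolic DS systems was reported numerically in Ref.~\cite{BB1998}. For the integrable system with a symmetric Green's function, a stationary state and blow-up above its norm were computed in Ref.~\cite{FKMS}. We know of no rigorous result on collapse of large packets in the nonintegrable system with the retarded Green's function.

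In this paper we prove that, with the retarded Green's function, the collapse predicted in Ref.~\cite{LC} does not occur at any norm. The theorem excludes a much wider class of behavior than convergence to a ground state. It covers contraction to a point or to a line at any rate, oscillating and accelerating cores, and cores surrounded by arbitrarily strong radiation. It also extends to hyperbolic dispersion, which was left open in Ref.~\cite{LC}.

A smooth nonlocal response is known to arrest collapse by weakening the nonlinearity at small scales \cite{Turitsyn1985,Bang2002}. That mechanism is absent here, since the equation is scale invariant. Instead, the wake accelerates the core, and the far tail of the packet cannot follow it. The closest analogue is an optical soliton with a Raman frequency shift \cite{Gordon1986}, which sheds an Airy tail \cite{Akhmediev1996}. We make this mechanism rigorous, without assuming weak drag or a known soliton shape, by an inequality for the logarithm of the cumulative norm. It is related to the bilinear virial identities of Planchon and Vega \cite{PV2009} and to the logarithmic convexity estimates of Ref.~\cite{EKPV2008}. The strategy of extracting a compact solution and then excluding it comes from Martel and Merle \cite{MM2000} and Kenig and Merle \cite{KM2006}.

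Section~\ref{Sec2} contains the model and the radiation condition. The drag law and the convexity inequality are derived in Sec.~\ref{Sec3}. The theorem is stated and proved in Sec.~\ref{Sec4}, and Sec.~\ref{Sec5} discusses its scope.

\section{\label{Sec2}Model equations}

We take as given the dimensionless system of Ref.~\cite{LC} for the envelope $\Psi$ and the mean flow $\bar\psi$,
\begin{gather}
i\Psi_t+A\Psi_{xx}+B\Psi_{zz}+2C\Psi_{xz}+V\Psi=0, \label{env}\\
F\bar\psi_{xx}-G\bar\psi_{zz}=M(q_z\rho_x-q_x\rho_z), \label{mean}
\end{gather}
where $\rho=|\Psi|^2$ and $V=D\bar\psi_x+E\bar\psi_z$. Here $x$ and $z$ are the horizontal and vertical coordinates in the frame of the packet, and $(q_x,q_z)$ is the carrier wave vector, with $q_x>0$ and $q_z\neq0$. The coefficients satisfy $A<0$ and $E,F,G,M>0$. The dispersion is elliptic if $AB>C^2$ and hyperbolic if $AB<C^2$.

Equation (\ref{mean}) originates from a forced wave equation for long gravity waves that propagate horizontally \cite{Lashkin2024}. Hence there is no mean flow at the heights which the packet has not yet reached. The vertical group velocity has the sign $-\nu$, where $\nu=\operatorname{sgn}q_z$. We therefore require $\bar\psi\to0$, uniformly in $x$, as $\nu z\to-\infty$. The Hamiltonian formulation of Ref.~\cite{LC} needs an even kernel, which is the half-sum of the retarded and advanced ones and so contains waves arriving from infinity.

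We introduce the characteristic coordinates
\begin{equation}
x_{1,2}=\nu(z\pm x/r),\qquad r=\sqrt{F/G},
\end{equation}
in which the operator in Eq.~(\ref{mean}) is $-4G\partial_1\partial_2$. With
\begin{equation}
U_1=\int_{-\infty}^{x_2}\rho\,dx_2',\qquad U_2=\int_{-\infty}^{x_1}\rho\,dx_1',
\end{equation}
the retarded solution is
\begin{equation}
\bar\psi=\frac{\nu M}{4G}\left[\left(q_x-\frac{q_z}{r}\right)U_1+\left(q_x+\frac{q_z}{r}\right)U_2\right].
\end{equation}
The system becomes
\begin{gather}
i\Psi_t+g^{ij}\partial_i\partial_j\Psi+V\Psi=0, \label{nls}\\
V=c_0\rho+c_1\partial_1U_1+c_2\partial_2U_2, \label{V}
\end{gather}
with summation over $i,j=1,2$. The entries of the symmetric matrix $g$ are
\begin{equation}
g^{11},\,g^{22}=B+\frac{A}{r^2}\pm\frac{2C}{r},\qquad g^{12}=B-\frac{A}{r^2},
\label{g}
\end{equation}
so that $\det g=4(AB-C^2)/r^2$. The constants $c_0,c_1,c_2$ are given in the Appendix, where we show that
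\begin{equation}
c_1>0,\qquad c_2>0
\label{cpos}
\end{equation}
for every carrier wave. The last two terms of Eq.~(\ref{V}) form the wake, which consists of two ridges extending to $x_2=+\infty$ and to $x_1=+\infty$.

We consider solutions that are continuous in time with values in the Sobolev space $H^3(\mathbb R^2)$. All integrals are taken in the coordinates $x_1,x_2$. The Sobolev embedding gives $|V|+|\nabla V|\lesssim\|\Psi\|_{H^3}^2$. Hence $\Psi_t\in H^1$, which is enough for the calculations below. The norm $\mathcal N=\int\rho\,d^2x$ is conserved.

\section{\label{Sec3}Radiative drag and convexity inequality}

For $p_j=\operatorname{Im}(\Psi^*\partial_j\Psi)$, Eq.~(\ref{nls}) gives
\begin{gather}
\partial_t\rho+2g^{ij}\partial_ip_j=0, \label{mass}\\
\partial_tp_j+g^{ik}\partial_i\!\left[2\operatorname{Re}(\partial_k\Psi^*\partial_j\Psi)-\tfrac12\partial_k\partial_j\rho\right]=\rho\,\partial_jV. \label{mom}
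\end{gather}
Let $\rho_1(x_1)=\int\rho\,dx_2$ and $\rho_2(x_2)=\int\rho\,dx_1$. Since $\rho=\partial_2U_1$, we have
\begin{equation*}
\int\!\rho\,\partial_1^2U_1\,d^2x=-\frac12\int\!\partial_2(\partial_1U_1)^2\,d^2x=-\frac12\int\!(\rho_1')^2dx_1.
\end{equation*}
The other terms of $\partial_1V$ are multiples of $\partial_1\rho$ and $\partial_2\rho$, and they contribute nothing to $\int\rho\,\partial_1V\,d^2x$. Thus the momentum $P_i=\int p_i\,d^2x$ obeys the drag law
\begin{equation}
\frac{dP_i}{dt}=-\frac{c_i}{2}W_i,\qquad W_i=\int(\rho_i')^2\,dx_i.
\label{drag}
\end{equation}

For every nonzero localized field, $W_i>0$. Therefore, for any carrier wave, Eq.~(\ref{nls}) has no localized stationary states, uniformly moving solitons or time-periodic solutions. In particular, the ground state that defines the critical norm in Ref.~\cite{LC} does not exist for the retarded mean flow. This does not yet exclude collapse, because $P_i$ may diverge as the packet contracts. We need an inequality that is insensitive to the motion of the packet as a whole.

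Fix a vector $e$ and put
\begin{equation}
s=e\cdot x,\quad b=ge,\quad \partial_b=b\cdot\nabla,\quad \beta=e\cdot b,
\end{equation}
where now $x=(x_1,x_2)$. Let $\langle w\rangle(s)$ be the integral of $w$ over the line $e\cdot x=s$, normalized by $\int\langle w\rangle ds=\int w\,d^2x$. Then $\langle\partial_iw\rangle=e_i\partial_s\langle w\rangle$. We define
\begin{gather*}
m=\langle\rho\rangle,\qquad j=2\langle\operatorname{Im}(\Psi^*\partial_b\Psi)\rangle,\\
k=\langle|\partial_b\Psi|^2\rangle,\qquad f=\langle\rho\,\partial_bV\rangle.
\end{gather*}
Equations (\ref{mass}) and (\ref{mom}) yield
\begin{equation}
m_t+j_s=0,\qquad j_t+(4k-\beta^2m_{ss})_s=2f.
\label{hydro}
\end{equation}
Since $2\langle\Psi^*\partial_b\Psi\rangle=\beta m_s+ij$, the Cauchy--Schwarz inequality gives
\begin{equation}
4km\ge j^2+\beta^2m_s^2.
\label{CS}
\end{equation}

Consider a solution with $\mathcal N=\mu$, and let $\mathcal M(s)=\int_{-\infty}^sm\,ds'$ be its cumulative norm, so that $\mathcal M_t=-j$. For $\delta>0$ we put
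\begin{gather}
\Phi=\ln(1+\mathcal M/\delta),\qquad L=\ln(1+\mu/\delta),\\
I_\delta=-\int\frac{j}{\mathcal M+\delta}\,ds.
\end{gather}
The function $\Phi$ increases from $0$ to $L$. From Eq.~(\ref{hydro}),
\begin{equation*}
\frac{dI_\delta}{dt}=\int\frac{4km-j^2-\beta^2mm_{ss}}{(\mathcal M+\delta)^2}\,ds-2\int\frac{f\,ds}{\mathcal M+\delta}.
\end{equation*}
We apply Eq.~(\ref{CS}) and the identity
\begin{equation*}
\frac{m_s^2-mm_{ss}}{(\mathcal M+\delta)^2}=\Phi_{ss}^2-\Phi_s\Phi_{sss}-\Phi_s^2\Phi_{ss}.
\end{equation*}
The last term is a total derivative, and integrating the middle one by parts gives
\begin{equation}
\frac{dI_\delta}{dt}\ge2\beta^2\|\Phi_{ss}\|^2-2\int\frac{f\,ds}{\mathcal M+\delta},
\label{convex}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. This holds for any real potential and for either type of dispersion.

For small $\delta$, the weight in $I_\delta$ favors the far tail $s\to-\infty$. To control the part of the weight that lies elsewhere, put
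\begin{equation}
\ell=L-\Phi(-R)=\int_{-R}^\infty\frac{m\,ds}{\mathcal M+\delta}.
\end{equation}
Suppose that $m\le K$ and $\mathcal M(R)\ge\mu/2$, with $R>0$. Then $L-\Phi(R)\le\ln2$ and $\Phi_s(R)\le2K/\mu$. On $[-R,R]$ we have $\Phi_s\le\Phi_s(R)+\sqrt{2R}\,\|\Phi_{ss}\|$. Hence
\begin{equation*}
\ell\le\ln2+4RK/\mu+(2R)^{3/2}\|\Phi_{ss}\|.
\end{equation*}
If $\beta\ne0$, it follows that for any $\kappa>0$
\begin{equation}
2\beta^2\|\Phi_{ss}\|^2-\kappa\ell\ge-K',
\label{absorb}
\end{equation}
where $K'$ depends on $\kappa,\beta,R,K,\mu$ but \emph{not on} $\delta$.

\section{\label{Sec4}Absence of coherent collapse of internal gravity waves}

We first specify what is meant by a core. A \emph{frame} is a transformation
\begin{align}
(\Gamma\Psi)(y)={}&\sqrt{\lambda_1\lambda_2}\,e^{i\alpha-i\xi_1\lambda_1y_1-i\xi_2\lambda_2y_2}\nonumber\\
&\times\Psi(X_1+\lambda_1y_1,X_2+\lambda_2y_2),
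\end{align}
with center $X$, wave vector $\xi$, phase $\alpha$ and widths $\lambda_1,\lambda_2>0$. Frames form a group of unitary operators on $L^2$. Put $\lambda=\min(\lambda_1,\lambda_2)$ and $\varepsilon_i=\lambda/\lambda_i$.

Let the center move with velocity $2g\xi$, with the corresponding Galilean phase, and let $\tau$ be the time in units of $\lambda^2$. Then $v=\Gamma\Psi$ satisfies
\begin{gather}
iv_\tau+\sum_{i,j}\varepsilon_i\varepsilon_jg^{ij}\partial_i\partial_jv+V_\varepsilon[v]\,v=0, \label{Eeps}\\
V_\varepsilon[v]=\varepsilon_1\varepsilon_2c_0\rho+\varepsilon_1^2c_1\partial_1U_1+\varepsilon_2^2c_2\partial_2U_2,\nonumber
\end{gather}
where $\rho$ and $U_i$ are computed from $v$. We also allow the limits $\varepsilon=(1,0)$ and $\varepsilon=(0,1)$, which describe contraction to a line.

A further frame $h$ with widths $h_1,h_2$ carries the pair $(v,\varepsilon)$ to $(hv,\varepsilon')$. Here $\varepsilon_i'=\lambda_h\varepsilon_i/h_i$ and $1/\lambda_h=\max_i(\varepsilon_i/h_i)$. It maps Eq.~(\ref{Eeps}) to the same equation with $\varepsilon'$ and the time unit $\lambda_h^2$.

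\smallskip
\noindent\textbf{Definition.} Let $\Psi$ be a solution on $[0,T)$, and let $\Gamma(t)$ be a continuous family of frames. Suppose that $\lambda(t)\to0$ if $T<\infty$, and that $\lambda(t)$ is bounded if $T=\infty$. We say that $\Psi$ has a \emph{core} in this frame if there is a constant $K_0$ with the following property. Every sequence $t_n\to T$ has a subsequence along which $\varepsilon(t_n)\to\varepsilon$ and
\begin{gather}
\Gamma(t_n)\Psi(t_n)\rightharpoonup Q,\qquad Q\ne0,\quad\|Q\|_{H^3}\le K_0, \label{core1}\\
V_{\varepsilon(t_n)}[\Gamma(t_n)\Psi(t_n)]\to V_\varepsilon[Q]. \label{core2}
\end{gather}
The first limit is weak in $L^2$, and the second is uniform on bounded sets.
\smallskip

The core is collapsing if $T<\infty$ and solitary if $T=\infty$. Condition (\ref{core1}) says that it persists and remains smooth on its own scale. Condition (\ref{core2}) says that it is driven by its own mean flow, in contrast to a dromion. The profile $Q$ and its norm may depend on the subsequence, and no uniform decay of the profiles is assumed.

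The usual self-similar ansatz is a special case. Suppose that $\Gamma(t)\Psi(t)$ is the sum of a term that stays in a compact subset of $H^3\setminus\{0\}$ and a remainder whose second derivatives tend to zero in $L^2$. Then both conditions follow from the Sobolev embedding, however large the norm of the remainder is.

\smallskip
\noindent\textbf{Theorem.} \emph{Let $c_1,c_2>0$, let $c_0$ be any real number, and let $g^{11}g^{22}\ne0$. No solution of Eqs.~(\ref{nls}) and (\ref{V}) has a core if at least one of the following holds:}

(a) \emph{$g$ is negative definite;}

(b) \emph{$\det g\ne0$ and $g^{12}\det g\ge0$;}

(c) \emph{$\xi(t)\equiv0$;}

(d) \emph{$\varepsilon_1(t)\varepsilon_2(t)\to0$ as $t\to T$.}
\smallskip

Since $A<0$, case (a) contains all carrier waves with elliptic dispersion, which is the whole range treated in Ref.~\cite{LC}. Case (b) contains the hyperbolic carriers with $BF\le AG$. Cases (c) and (d) apply to all carriers. The only proviso is $g^{11}g^{22}\neq0$, that is, $(BF+AG)^2\ne4C^2FG$, which is automatic in the elliptic case. If the products $\lambda_i\xi_i$ are bounded, they can be absorbed into the profile, so this situation also falls under (c).

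Note that for $c_1=c_2=0$ and a focusing nonlinearity, the NLS ground state and its pseudoconformal image \cite{Sulem1999} do have cores. An arbitrarily weak wake removes them.

To prove the theorem, we suppose that a core exists and derive a contradiction in five steps.

\emph{Step 1. Profiles of least norm.} Let $\mathcal P$ be the set of all limit pairs $(Q,\varepsilon)$. The weak topology is metrizable on bounded sets of $L^2$, so $\mathcal P$ is compact in it. The norm is weakly lower semicontinuous. Hence $\|Q\|^2$ attains its minimum $\mu$ on $\mathcal P$, and $\mu>0$ by Eq.~(\ref{core1}).

Let $\mathcal K$ be the set of minimizing pairs. A weak limit of such pairs lies in $\mathcal P$ and has $\|Q\|^2\le\mu$. It therefore has $\|Q\|^2=\mu$, and the convergence is strong. Thus $\mathcal K$ is compact in $L^2$ and, by interpolation with the $H^3$ bound, in $H^{11/4}$.

\emph{Step 2. A solution made of such profiles.} Frames that leave every compact subset of the group tend weakly to zero as operators. By Step 1, there is a compact neighborhood $\mathcal B$ of the identity such that
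\begin{equation}
|(hQ,Q')|\le\mu/2
\label{orth}
\end{equation}
for all profiles $Q,Q'$ from $\mathcal K$ and all $h$ outside the interior of $\mathcal B$. Here $(\cdot,\cdot)$ is the scalar product in $L^2$.

We claim that there is $\tau_0>0$ with the following property. For each $(Q,\varepsilon)\in\mathcal K$, Eq.~(\ref{Eeps}) has a solution on $|\tau|\le\tau_0$ with $v(0)=Q$, and for each $\tau$ some $h\in\mathcal B$ carries $(v(\tau),\varepsilon)$ into $\mathcal K$.

Take a sequence $t_n\to T$ that produces $(Q,\varepsilon)$, and write $t=t_n+\lambda(t_n)^2\tau$. Let $\Gamma_n(\tau)$ be the uniformly moving frame that equals $\Gamma(t_n)$ at $\tau=0$. Put
\begin{equation*}
v_n(\tau)=\Gamma_n(\tau)\Psi(t),\qquad h_n(\tau)=\Gamma(t)\Gamma_n(\tau)^{-1}.
\end{equation*}
Then $v_n$ solves Eq.~(\ref{Eeps}) with $\varepsilon(t_n)$, and $h_n$ is a continuous path starting at the identity. Let $\tau_n$ be the first time at which $h_n$ reaches the boundary of $\mathcal B$, or $\tau_0$ if that is earlier. The corresponding $t$ is less than $T$, because for finite $T$ the condition $\lambda(t)\to0$ forces $h_n$ to leave $\mathcal B$.

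By Eq.~(\ref{core2}), the potentials of $v_n$ are bounded on bounded sets, uniformly for $0\le\tau\le\tau_n$ and large $n$. Hence $(v_n(\tau),\varphi)$ is uniformly Lipschitz in $\tau$ for every test function $\varphi$. Along a subsequence, $\tau_n\to\tau_*$, $v_n(\tau)\rightharpoonup v(\tau)$ for $\tau<\tau_*$, and $v_n(\tau_n)\rightharpoonup v(\tau_*)$.

Any limit point $h\in\mathcal B$ of $h_n(\tau)$ carries $(v(\tau),\varepsilon)$ into $\mathcal P$, and the same is true of $h_n(\tau_n)$ and $v(\tau_*)$. By Eq.~(\ref{core2}), the potential of $v_n(\tau)$ converges to $V_\varepsilon[v(\tau)]$ uniformly on bounded sets. Thus $v$ solves Eq.~(\ref{Eeps}). It is bounded in $H^3$, and so $\|v_\tau\|\le K_1$, where $K_1$ does not depend on $(Q,\varepsilon)$ or $\tau_0$. The norm of $v$ is conserved, so the pairs just obtained belong to $\mathcal K$.

Now choose $\tau_0<\sqrt\mu/(2K_1)$. Then $|(Q,v(\tau_*))|>\mu/2$. By Eq.~(\ref{orth}), no limit point of $h_n(\tau_n)$ is on the boundary of $\mathcal B$, so $\tau_n=\tau_0$ for large $n$. Negative $\tau$ are treated in the same way, since $t_n-\tau_0\lambda(t_n)^2\to T$. This proves the claim.

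We apply the claim repeatedly, forward and backward in time, and express all the pieces in the initial frame. There are two possibilities.

In the \emph{line case}, some pair in $\mathcal K$ has $\varepsilon_1\varepsilon_2=0$, say $\varepsilon=(1,0)$, and we start from it. Then $\varepsilon$ never changes, and we obtain a solution $v$ of Eqs.~(\ref{nls}) and (\ref{V}) with $g^{12}$, $g^{22}$, $c_0$ and $c_2$ replaced by zero. Under (d) we are always in this case.

In the \emph{point case}, $\varepsilon_1$ and $\varepsilon_2$ are bounded away from zero on $\mathcal K$. After undoing the bounded stretching, we obtain a solution $v$ of the original equation.

From now on $t$ is the time variable of $v$. In both cases $\|v\|^2=\mu$, and $v$ is defined on a union of consecutive intervals $[t_n,t_{n+1}]$, $n\in\mathbb Z$. There are widths $l_n$ with
\begin{equation}
t_{n+1}-t_n\asymp l_n^2,\qquad l_{n+1}\asymp l_n,
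\label{chain}
\end{equation}
where $\asymp$ means equality up to a factor bounded above and below. On the $n$th interval, $v(t)$ is obtained from an element of a fixed set $\mathcal K'$ by a dilation by $l=l_n$, a translation and multiplication by a plane wave. The set $\mathcal K'$ is bounded in $H^3$ and compact in $H^{11/4}$. Under (c) the plane wave factor is a constant. In the line case there is also an arbitrary dilation in $x_2$, which affects none of the quantities below, as $e$ and $b$ will lie along the $x_1$ axis.

By scaling and compactness,
\begin{gather}
m\lesssim l^{-1},\qquad|\partial_bV|\lesssim l^{-3},\qquad W_i\asymp l^{-3},\label{b1}\\
\int|j-um|\,ds\lesssim l^{-1}\label{b2}
\end{gather}
for some velocity $u=u(t)$. In the line case only $W_1$ is meant. Moreover, for each $\eta>0$, all but $\eta$ of the norm lies in an interval of $s$ of length $R_\eta l$.

\emph{Step 3. A monotone quantity.} We construct a quantity $I(t)$ that changes sign under the time reversal $v(t)\to v^*(-t)$ and satisfies
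\begin{equation}
|I|\lesssim l^{-1},\qquad dI/dt\gtrsim l^{-3}.
\label{mono}
\end{equation}
In the point case under (c), we take $I=-P_1$ and use Eq.~(\ref{drag}). In this case we set $e=(1,0)$ for later use, so that $\beta=g^{11}\neq0$.

In all other cases we choose $e$ so that $\beta\ne0$ and
\begin{equation}
\begin{gathered}
b_1<0,\qquad e_2\ge0,\qquad b_2\le0,\\
e_1\ge0\ \text{ if }\ b_2\ne0.
\end{gathered}
\label{dir}
\end{equation}
In the line case, take $e=(-\operatorname{sgn}g^{11},0)$, so that $b=(-|g^{11}|,0)$ and $\beta=g^{11}$. Under (b), take $e=(-g^{22},g^{12})/\det g$, so that $b=(-1,0)$ and $\beta=g^{22}/\det g$. Case (a) with $g^{12}\ge0$ is contained in (b). In case (a) with $g^{12}<0$, take $e=(1,0)$, so that $b=(g^{11},g^{12})$ and $\beta=g^{11}$.

At a given instant, we use units with $l=1$ and put the origin at the center of the profile. By Eqs.~(\ref{drag}), (\ref{b1}) and (\ref{dir}), there is a fixed $a>0$ such that
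\begin{equation}
\int f\,ds=-\tfrac12(c_1b_1W_1+c_2b_2W_2)\ge2a\mu.
\label{net}
\end{equation}

Next we show that the tail does not feel this force. We have
\begin{equation*}
\partial_bV=c_1b_1\partial_1^2U_1+c_2b_2\partial_2^2U_2+\dots,
\end{equation*}
where the omitted terms are multiples of $\partial_1\rho$ and $\partial_2\rho$. By compactness in $H^{11/4}$, these tend to zero at infinity uniformly on $\mathcal K'$. For the same reason, the maps $x_1\mapsto\partial_1^2\rho(x_1,\cdot)$ form a compact subset of $C_0(\mathbb R;L^1)$. Hence $\partial_1^2U_1$ is as small as we please outside a half-strip $|x_1|\le R_1$, $x_2\ge-R_1$, with $R_1$ large and independent of the profile. Since $e_2\ge0$, $s$ is bounded below on this half-strip. The term with $U_2$ is either absent or is treated in the same way using $e_1\ge0$. Thus there is a fixed $R$ such that $\mathcal M(R)\ge\mu/2$ and
\begin{equation*}
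\partial_bV\le a\quad\text{for}\quad s\le-R.
\end{equation*}
Elsewhere $\partial_bV\le K_2$ by Eq.~(\ref{b1}). Therefore
\begin{equation}
\int\frac{f\,ds}{\mathcal M+\delta}\le aL+K_2\ell.
\label{tail}
\end{equation}

We now put
\begin{equation}
I=I_\delta+\frac L\mu\int j\,ds.
\label{I}
\end{equation}
Since $\int m\,ds/(\mathcal M+\delta)=L$, this quantity does not change when $j$ is replaced by $j-um$. The first bound in Eq.~(\ref{mono}) then follows from Eq.~(\ref{b2}) for any fixed $\delta$. Equations (\ref{hydro}), (\ref{convex}), (\ref{net}), (\ref{tail}) and (\ref{absorb}) give
\begin{equation*}
\frac{dI}{dt}\ge2\beta^2\|\Phi_{ss}\|^2-2K_2\ell+2aL\ge2aL-K'.
\end{equation*}
We fix $\delta$ so small that $2aL\ge K'+1$. Restoring the units gives Eq.~(\ref{mono}).

\emph{Step 4. The rate of contraction.} The function $I$ is strictly increasing. After reversing time if necessary, we may assume that $I_n=I(t_n)>0$ for large $n$. By Eqs.~(\ref{chain}) and (\ref{mono}),
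\begin{equation*}
I_{n+1}-I_n\gtrsim l_n^{-1}\gtrsim I_n,\qquad I_{n+1}\asymp l_n^{-1}.
\end{equation*}
Thus $I_n$ grows at least geometrically, and $l_{n+p}\lesssim\gamma^pl_n$ for $p\geq0$ with some $\gamma<1$. Summing the lengths of the intervals, we find that $t_n$ tends to a finite time $T_+$, and that
\begin{equation}
l\asymp\sqrt\theta,\qquad\theta=T_+-t.
\label{rate}
\end{equation}

The derivative of $\int j\,ds$ is $2\int f\,ds=O(\theta^{-3/2})$. Hence $\int j\,ds=O(\theta^{-1/2})$, and Eq.~(\ref{b2}) gives $\int|j|\,ds\lesssim\theta^{-1/2}$. Since $\mathcal M_t=-j$, there is a monotone function $\mathcal M_*$ with
\begin{equation*}
\int|\mathcal M(s,t)-\mathcal M_*(s)|\,ds\lesssim\sqrt\theta.
\end{equation*}
The set where $\eta<\mathcal M<\mu-\eta$ has length at most $R_\eta l\to0$. So $\mathcal M_*$ is a single step from $0$ to $\mu$, which we place at $s=0$. The last estimate then reads
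\begin{equation}
\int|s|\,m\,ds\lesssim\sqrt\theta.
\label{moment}
\end{equation}

\emph{Step 5. This rate is impossible.} Take a new value of $\delta$, to be chosen below, and put
\begin{equation}
J=\int\left(\Phi-L\,\mathbf 1_{s>0}\right)ds=-\int s\,\Phi_s\,ds.
\end{equation}
Then $dJ/dt=I_\delta$. Let $Y=J/\sqrt\theta$ and $\sigma=-\ln\theta$. For fixed $\delta$, the function $Y$ is bounded as $\sigma\to\infty$, by Eq.~(\ref{moment}) and $\Phi_s\le m/\delta$. Direct differentiation gives
\begin{equation*}
Y_{\sigma\sigma}=\theta^{3/2}J_{tt}+Y/4.
\end{equation*}

From here on we measure $s$ in units of $\sqrt\theta$. In these units $m$, $|f|/m$ and $\int|s|m\,ds$ are bounded, by Eqs.~(\ref{b1}), (\ref{rate}) and (\ref{moment}). Inequality (\ref{convex}) then gives
\begin{equation}
Y_{\sigma\sigma}\ge2\beta^2\|\Phi_{ss}\|^2-K_3L+Y/4,
\label{Y1}
\end{equation}
with $K_3$ independent of $\delta$.

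Fix $R\ge4K_3+4$ so large that $\mathcal M(R)\ge\mu/2$, which is possible by the moment bound. We split $Y=-\int s\Phi_s\,ds$ into three parts. The part $s<-R$ is at least $R(L-\ell)$. The part $|s|\le R$ is at least $-R\ell$. For $s>R$ we have $\Phi_s\le2m/\mu$, so this part is at least $-K_4$, with $K_4$ independent of $\delta$. Hence
\begin{equation*}
Y\ge RL-2R\ell-K_4.
\end{equation*}
Substituting this into Eq.~(\ref{Y1}) and using Eq.~(\ref{absorb}), we obtain
\begin{equation*}
Y_{\sigma\sigma}\ge L-K'',
\end{equation*}
where $K''$ is independent of $\delta$. For small enough $\delta$ the right-hand side exceeds $1$, so $Y$ cannot be bounded as $\sigma\to\infty$. This contradiction proves the theorem.

\smallskip
Step 3 also limits transient focusing in cases (a) and (b). Suppose that on some time interval the whole packet is obtained, by a dilation by $l(t)$, a translation and a plane wave factor, from profiles in a compact subset of $H^3$ with bounded first moments. With $\delta$ chosen as in Step 3, the quantity
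\begin{equation*}
w=\int(\Phi-L\mathcal M/\mu)\,ds
\end{equation*}
satisfies $w\asymp l$ and $w_t=I$. Hence $|w_t|\lesssim1/w$ and $w_{tt}\ge\kappa_0w^{-3}$ for some $\kappa_0>0$. While the packet contracts, $w_t^2+\kappa_0/w^2$ does not increase. It follows that $l(t)\gtrsim l(0)$, with a constant that depends only on the coefficients and on the set of profiles. Such a packet contracts by at most a bounded factor, and once $w$ begins to grow it keeps growing.

\section{\label{Sec5}Conclusion}

We have examined the 2D envelope equation for atmospheric IGWs with the mean flow determined by causality. The wake exerts the drag (\ref{drag}), which eliminates the ground state for every carrier wave. For all carriers with elliptic dispersion, and for the hyperbolic ones specified in the theorem, no solution of any norm has a collapsing or solitary core. There is thus no critical norm above which coherent collapse sets in, in spite of the scale homogeneity of the nonlinearity. Viscosity is not needed for this conclusion.

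The result has the following limits. It is not a proof of global regularity: singularities with no persistent core, with a core that loses smoothness on its own scale, or with a core held by the wake of another part of the solution are not excluded. For hyperbolic carriers with $BF>AG$, we have not excluded point cores with unbounded $\lambda|\xi|$. The constants in our estimates can be large, so strong transient focusing remains possible. Finally, the theorem does not apply to the symmetric Green's function, for which the drag vanishes. The two kernels have the same symbol away from the characteristic directions, so the choice between them does not affect the dispersion relation for modulations in those directions, but it does change the nonlinear outcome.

\appendix
\section{}

The coefficients of Ref.~\cite{LC} that enter the nonlinearity are
\begin{gather*}
D=\frac{2q_z(4q_x^4-q_z^2Z)}{ZS},\qquad E=\frac{q_x(1+8q^2)}{2S},\\
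F=1-\frac{Z^2}{S^3},\quad G=\frac{16q_x^2q_z^2}{S^3},\quad M=\frac{q_x(1+8q^2)}{2S^{1/2}},
\end{gather*}
where $q^2=q_x^2+q_z^2$, $S=1+4q^2$ and $Z=1+4q_z^2$. The values of $A$, $B$ and $C$ matter only through the conditions of the theorem. Using
\begin{equation*}
V=\nu\left[(E+D/r)\partial_1+(E-D/r)\partial_2\right]\bar\psi,
\end{equation*}
we obtain Eq.~(\ref{V}) with
\begin{gather*}
c_{1,2}=\frac{M}{4G}\left(E\pm\frac Dr\right)\left(q_x\mp\frac{q_z}{r}\right),\\
c_0=\frac{M}{2G}\left(Eq_x+\frac{Dq_z}{r^2}\right).
\end{gather*}
Since $Z\le S$ and $S\ge4q$, we have $S^3-Z^2\ge4q^2S^2\ge64q^4$. Therefore
\begin{equation*}
q_xr=\frac{\sqrt{S^3-Z^2}}{4|q_z|}\ge\frac{2q^2}{|q_z|}>|q_z|,\qquad Er>\frac{8q^4}{|q_z|S}.
\end{equation*}
On the other hand, $4q_z^2<Z$ gives
\begin{equation*}
|D|=\frac{2}{|q_z|S}\left|\frac{4q_z^2}{Z}\,q_x^4-q_z^4\right|\le\frac{2q^4}{|q_z|S}<Er.
\end{equation*}
Both factors in $c_{1,2}$ are therefore positive, which proves Eq.~(\ref{cpos}).

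\end{document}
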